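\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\NP}{{\sf NP}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Disjoint Flows and Induced Minors\\ in Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\thispagestyle{plain}

\begin{abstract}
A graph $H$ is an induced minor of a graph $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. The {\sc $H$-Induced Minor} problem asks whether a given graph has the fixed graph $H$ as an induced minor. We show that this problem is \NP-complete on claw-free graphs for some $H$, even if both $H$ and the input graph are line graphs. In contrast, induced topological minors and induced linkages of fixed size can be found in claw-free graphs in polynomial time. Our result leads to a dichotomy: unless ${\sf P}=\NP$, every fixed induced minor can be detected in polynomial time in $F$-free graphs if and only if $F$ is a linear forest.
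The proof rests on a hardness result for ordinary, non-induced paths. Robertson and Seymour showed that a fixed number of vertex-disjoint paths, or of edge-disjoint paths, can be found in an undirected graph in polynomial time. We show that the two requirements cannot be mixed: it is \NP-complete to decide whether a graph has six vertex-disjoint subgraphs, each of which joins a given pair of vertices by a fixed number of edge-disjoint paths. This holds even for graphs of bounded degree that exclude a fixed minor.
Finally, we show that {\sc $H$-Induced Minor} can be solved in $2^{O(\sqrt n\log n)}$ time on $n$-vertex line graphs, and that for some $H$ the Exponential Time Hypothesis rules out $2^{o(\sqrt n)}$ time.
\end{abstract}

\section{Introduction}\label{s-intro}

Robertson and Seymour~\cite{RS95} proved that, for every fixed $k$, one can decide in polynomial time whether $k$ given pairs of vertices of an undirected graph can be joined by vertex-disjoint paths. The same holds for edge-disjoint paths. These two theorems make it possible to test in polynomial time for any fixed minor, topological minor or immersion (see also~\cite{GKMW11}).

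Induced containment relations behave differently. A graph $H$ is an \emph{induced minor} of a graph $G$ if $H$ can be obtained from $G$ by vertex deletions and edge contractions. For a fixed graph $H$, we study the following problem.

\medskip
\noindent
{\sc $H$-Induced Minor}\\
{\it Instance:} a graph $G$.\\
{\it Question:} is $H$ an induced minor of $G$?

\medskip
\noindent
Fellows, Kratochv\'{\i}l, Middendorf and Pfeiffer~\cite{FKMP95} found a graph $H$ for which this problem is \NP-complete. It is now known that $H$ may be taken to be a tree~\cite{KL24} or a subcubic graph~\cite{ABPT25}, whereas the problem is polynomial-time solvable if $H$ has at most five vertices~\cite{EMPT26}. This raises the question on which graph classes the problem is tractable for \emph{every} $H$.

\subsection{Known Results for Special Graph Classes}

For every $H$, {\sc $H$-Induced Minor} is polynomial-time solvable on planar graphs~\cite{FKMP95}, chordal graphs~\cite{BGHHKP14} and AT-free graphs~\cite{GKP13}. Dallard, Dumas, Hilaire and Perez~\cite{DDHP25} proved the same for graphs without long induced paths.

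Claw-free graphs are a natural candidate for this list. Fiala, Kami\'nski, Lidick\'y and Paulusma~\cite{FKLP12} showed that a fixed number of mutually induced paths, and hence any fixed induced \emph{topological} minor, can be found in a claw-free graph in polynomial time. Golovach, Paulusma and van Leeuwen~\cite{GPV15} proved that the paths problem is even fixed-parameter tractable on this class. They left open how far such results carry over to induced minors. Some polynomial cases were obtained by Fiala, Kami\'nski and Paulusma~\cite{FKP13}, who also proved \NP-completeness for line graphs when $H$ is part of the input. Recently, Hickingbotham and Joret~\cite{HJ26} gave a polynomial-time algorithm for every apex-forest $H$ on graphs that exclude an induced star. To our knowledge, no fixed $H$ was known to be hard for claw-free graphs.

\subsection{Related Problems}

An induced minor of the line graph of a graph $R$ corresponds to a family of connected subgraphs of $R$. All of them must be edge-disjoint, and certain pairs must also be vertex-disjoint. A basic problem of this mixed kind is to route several flows that may not touch each other.

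\medskip
\noindent
{\sc $(d_1,\ldots,d_r)$-Disjoint Flows}\\
{\it Instance:} a graph $R$ with distinct \emph{terminals} $s_1,t_1,\ldots,s_r,t_r$.\\
{\it Question:} does $R$ have pairwise vertex-disjoint subgraphs $R_1,\ldots,R_r$ such that\\
\hspace*{1.5cm} $R_i$ contains $d_i$ edge-disjoint paths from $s_i$ to $t_i$ for $i=1,\ldots,r$?

\medskip
\noindent
Here $r$ and the \emph{demands} $d_i$ are constants, so we are looking for a fixed number of paths. For $r=1$ this is a maximum flow problem, and for $d_1=\cdots=d_r=1$ it is the vertex-disjoint paths problem. If we only ask the subgraphs to be edge-disjoint, or if we ask the paths within each subgraph to be internally vertex-disjoint, then the problem is again polynomial-time solvable by~\cite{RS95}.

Schrijver~\cite{Sc15} considered a related problem, in which prescribed pairs of paths must be vertex-disjoint and the other pairs are unconstrained. He solved it in polynomial time for a fixed number of paths in a directed planar graph.

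\subsection{Our Results}

In Section~\ref{s-flows} we prove that {\sc $(d_1,\ldots,d_6)$-Disjoint Flows} is \NP-complete for suitable constant demands. Hence, unless ${\sf P}=\NP$, the two disjoint paths theorems of Robertson and Seymour do not extend to this common generalization. Our instances consist of a plane graph and one vortex of bounded width. In such graphs, vertex-disjoint paths can always be rerouted to avoid the middle of a large flat grid~\cite{RS95,RS09}. We show that disjoint flows can be forced to cross the plane part arbitrarily often and in a prescribed order.

In Section~\ref{s-minors} we deduce that {\sc $H$-Induced Minor} is \NP-complete on line graphs for some line graph $H$. This answers the question on claw-free graphs in the negative. We then determine, for every graph $F$, whether all fixed induced minors can be detected in polynomial time in $F$-free graphs. The cases solved in~\cite{DDHP25} turn out to be the only ones, unless ${\sf P}=\NP$.

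In Section~\ref{s-con} we give nearly matching upper and lower bounds on the running time for line graphs, and we state some open problems.

We use three ideas from earlier work. Recording disjoint paths in a plane graph by words in a free group is due to Schrijver~\cite{Sc94}, who used it to design algorithms. Pinning down terminals by attaching graphs that cannot occur elsewhere in the instance is a standard device, which was used for induced minors by Aboulker et al.~\cite{ABPT25}. The link between induced minors that are subdivided cliques and ordinary clique minors (Lemma~\ref{l-clique}) appears in the work of Lee~\cite{Le17}.

\section{Preliminaries}\label{s-pre}

{\bf Basic Graph Terminology.}
Graphs are finite, undirected and simple; a \emph{multigraph} may have parallel edges. A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. The \emph{claw} is $K_{1,3}$, and a \emph{linear forest} is a disjoint union of paths. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. The \emph{line graph} $L(R)$ has vertex set $E(R)$, with two edges adjacent if they share an end. Line graphs are claw-free, and an induced cycle of length $\ell\geq 4$ in $L(R)$ is the edge set of a cycle of length $\ell$ in $R$.

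\medskip
\noindent
{\bf Containment Relations.}
A \emph{model} of $H$ in $G$ is a family of disjoint, nonempty, connected \emph{branch sets} $X_x\subseteq V(G)$, $x\in V(H)$, such that an edge joins $X_x$ and $X_y$ if and only if $xy\in E(H)$. A model exists if and only if $H$ is an induced minor of $G$. If $G=L(R)$, we view the branch sets as edge-disjoint connected subgraphs of $R$, each with at least one edge. Then $X_x$ and $X_y$ share a vertex if and only if $xy\in E(H)$. Both problems defined in Section~\ref{s-intro} clearly belong to \NP.

\begin{lemma}[\cite{DDHP25}]\label{l-paths}
For every graph $H$ and every path $P$, {\sc $H$-Induced Minor} is polynomial-time solvable on $P$-free graphs.
\end{lemma}

The next lemma says that a plane graph with a vortex of bounded width excludes a fixed minor. Explicit bounds are given by Joret and Wood.

\begin{lemma}[\cite{JW13}]\label{l-vortex}
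For every $w$ there is an integer $\kappa$ with the following property. Let $R=R_0\cup R_1$, where $R_0$ is drawn without crossings in a disc, and the common vertices $b_1,\ldots,b_p$ of $R_0$ and $R_1$ lie on the boundary of the disc in this order. If $R_1$ has a path decomposition $(B_1,\ldots,B_p)$ with $b_l\in B_l$ and $|B_l|\leq w$ for all $l$, then $R$ has no $K_\kappa$-minor.
\end{lemma}

\begin{lemma}\label{l-clique}
Suppose that $R$ has connected subgraphs $U_v$ for $v\in V(K_\kappa)$ and $U_{vw}$ for $vw\in E(K_\kappa)$, such that the $U_v$ are pairwise vertex-disjoint, the $U_{vw}$ are pairwise vertex-disjoint, and $U_{vw}$ meets $U_u$ if and only if $u\in\{v,w\}$. Then $R$ has a $K_\kappa$-minor.
\end{lemma}

\begin{proof}
In each $U_{vw}$ take a shortest path from $U_v$ to $U_w$. These paths are pairwise disjoint, and their inner vertices lie in no $U_u$. \qed
\end{proof}

\noindent
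{\bf Paths in a Disc.}
We use words in the letters $g_c$ and $g_c^{-1}$, where $c$ ranges over a set of labels. A \emph{cancellation} deletes two consecutive letters that are inverse to each other, and a word is \emph{reduced} if no cancellation is possible. A reduced word is the unique shortest word that represents its element of the free group.

\begin{lemma}\label{l-disc}
Let $D$ be a multigraph drawn without crossings in a disc, with pendant edges $f_1,\ldots,f_p$ that end on the boundary in this order. Consider edge-disjoint oriented paths in $D$, each of which enters the disc by some $f_l$ and leaves it by another. Suppose that the paths are labelled, and that paths with different labels are vertex-disjoint. For $l=1,\ldots,p$, write $g_c$ if a path with label $c$ leaves by $f_l$, write $g_c^{-1}$ if such a path enters by $f_l$, and write nothing if $f_l$ is unused. Then the resulting word cancels to the empty word.
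\end{lemma}

\begin{proof}
Place the letters at the ends of the $f_l$, and replace each path by the straight chord between its ends. This is a pairing of the letters in which every chord joins some $g_c^{-1}$ to a $g_c$, and chords with different labels do not cross. Among all pairings with these two properties, take one of minimum total length.

Suppose that chords $AB$ and $A'B'$ cross. They have the same label $c$, and we may assume that $A$ and $A'$ carry $g_c^{-1}$. Replace them by $AB'$ and $A'B$. This decreases the total length. A chord with another label has all four points on one side, so it crosses neither new chord. This contradicts minimality. Hence no two chords cross. Then some chord joins two consecutive letters; we cancel them and repeat. \qed
\end{proof}

\section{Disjoint Flows}\label{s-flows}

Put $a_5=3$ and $a_i=1$ for $i\in\{1,2,3,4,6\}$. Put $d_i=24i+a_i$, so that
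\[
d=(d_1,\ldots,d_6)=(25,49,73,97,123,145).
\]
This section is devoted to the following theorem.

\begin{theorem}\label{t-flows}
There is an integer $\kappa$ such that {\sc $d$-Disjoint Flows} is \NP-complete on graphs that have maximum degree at most $147$ and no $K_\kappa$-minor.
\end{theorem}

A \emph{solution} consists of the $d_1+\cdots+d_6=512$ paths that are asked for. We orient the paths between $s_i$ and $t_i$ towards $t_i$, and say that they belong to \emph{commodity}~$i$. Thus every edge is used by at most one path, and every vertex by at most one commodity. We give commodities $1,2,3,4$ the \emph{colours} $1,2,3,4$, and we give both commodities $5$ and $6$ the colour $5$. Colours are taken modulo~$5$.

\medskip
\noindent\rule{\textwidth}{0.1mm}\\
{\sc The Reduction and Proof of Theorem~\ref{t-flows}}

\medskip
\noindent
Let $\varphi$ be an instance of {\sc $3$-Satisfiability} with variables $\xi_1,\ldots,\xi_n$ and clauses $C_1,\ldots,C_m$.

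\medskip
\noindent
{\bf Step 1. Build two strips and a board.}\\
In Section~\ref{s-construction} we construct a multigraph $R$ with $O(nm)$ edges. It consists of two \emph{strips}, along which the commodities travel in separate lanes, and a plane \emph{board} between them. By Lemma~\ref{l-structure}, $R$ has maximum degree at most $147$ and no $K_\kappa$-minor. By Lemma~\ref{l-complete}, $R$ has a solution if $\varphi$ is satisfiable.

\medskip
\noindent
{\bf Step 2. Show that the strips are always full.}\\
Whenever a lane narrows in one strip, it widens in the other. A path that is pushed out of its lane could try to stay in the board. In Lemma~\ref{l-full} we show that this leaves the paths in an order that can never be repaired. Hence every solution fills both strips completely.

\medskip
\noindent
{\bf Step 3. Read off a truth assignment.}\\
It follows that the paths cross the board $8n$ times, in an order that is fixed up to one binary choice per variable. For each clause, these crossings have to pass through $8n-1$ vertices. By Lemma~\ref{l-sound}, this is only possible if $\varphi$ is satisfiable.

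\medskip
\noindent
{\bf Step 4. Remove parallel edges.}\\
We subdivide every edge of $R$. This does not affect the existence of a solution or the degree bound, and it creates no $K_\kappa$-minor, as we may assume that $\kappa\geq 4$.

\noindent\rule{\textwidth}{0.1mm}

\subsection{Strips, Ports, and the Board}\label{s-construction}

{\bf The strips.}
Let $N=5n$. There is an \emph{upper} and a \emph{lower} strip. They share the twelve terminals and no other vertices, and we use the same notation in both. A strip has vertices $u_{i,j}$ for $1\leq i\leq 6$ and $1\leq j\leq N$, and we put $u_{i,0}=s_i$ and $u_{i,N+1}=t_i$. For $1\leq j\leq N$, the vertices $u_{1,j},\ldots,u_{6,j}$ form \emph{station} $j$. This station has colour $j$ (modulo $5$).

For $0\leq j\leq N$, \emph{section} $j$ consists of six \emph{bundles} of parallel edges. Bundle $i$ joins $u_{i,j}$ to $u_{i,j+1}$. We call this direction \emph{forward}. Bundle $i$ and its ends have the colour of commodity $i$. In each section, every colour is either \emph{narrow} or \emph{wide}. Bundle $i$ has $12i$ edges if its colour is narrow and $12i+a_i$ edges if it is wide.

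In section $0$, the wide colours are $1,3,5$ in the upper strip and $2,4$ in the lower strip. From section $j-1$ to section $j$, colour $j$ changes from wide to narrow or vice versa, and the other colours do not change. The wide colours thus begin as follows.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{section}\ &0&1&2&3&4&5\\ \hline
\text{upper}&\ 1,3,5\ &3,5&\ 2,3,5\ &2,5&\ 2,4,5\ &2,4\\
\text{lower}&2,4&\ 1,2,4\ &1,4&\ 1,3,4\ &1,3&\ 1,3,5
\end{array}
\]
For every $j$, each colour is wide in section $j$ of exactly one strip. In particular, $s_i$ and $t_i$ have degree exactly $d_i$.

Station $j$ is an \emph{outlet} if colour $j$ becomes narrow there, and an \emph{inlet} if it becomes wide. By induction on $j$, outlets and inlets alternate along each strip, and the following holds.
\begin{equation}\label{e-wide}
\parbox{0.85\textwidth}{Apart from colour $j$, the colours that are wide in sections $j-1$ and $j$ are $j+2$ and $j+4$ if station $j$ is an outlet, and $j+1$ and $j+3$ if it is an inlet.}
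\end{equation}

\noindent
{\bf The ports.}
If station $j$ has colour $c\leq 4$, we add one new vertex adjacent to $u_{c,j}$. If it has colour $5$, we add four new vertices adjacent to $u_{5,j}$, and we make the second and third of them adjacent to $u_{6,j}$ as well. These vertices are the \emph{ports} of the station, and we regard them as part of the strip. Each strip has $\lambda=8n$ ports, numbered $1,\ldots,\lambda$ in the forward direction. The ports of station $5h$ have numbers $8h-3,\ldots,8h$. We give the literal $\xi_h$ the \emph{index} $8h-3$ and the literal $\neg\xi_h$ the index $8h-1$.

\medskip
\noindent
{\bf The board.}
For each clause $C_q$ we create vertices $p_{q,l}$ and $p'_{q,l}$ for $1\leq l\leq\lambda$, and vertices $v_{q,l}$ and $v'_{q,l}$ for $1\leq l<\lambda$. We join $v_{q,l}$ to $p_{q,l}$ and $p_{q,l+1}$, and we join $v'_{q,l}$ to $p'_{q,l}$ and $p'_{q,l+1}$. We join $v_{q,l}$ to $v'_{q,l}$ by two parallel edges if $l$ is the index of a literal of $C_q$, and by one edge otherwise.

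Finally, we add \emph{rows} $0,\ldots,m$ of $\lambda$ edges each. The $l$th edge of row $0$ joins port $l$ of the upper strip to $p_{1,l}$. For $1\leq q<m$, the $l$th edge of row $q$ is $p'_{q,l}p_{q+1,l}$. The $l$th edge of row $m$ joins $p'_{m,l}$ to port $l$ of the lower strip. The edges of rows $0$ and $m$ are the \emph{port edges}. This completes the construction of $R$.

We draw the board without crossings by placing $p_{q,l}$, $v_{q,l}$, $v'_{q,l}$ and $p'_{q,l}$ at
\[
(l,-4q),\quad (l+\tfrac12,-4q-1),\quad (l+\tfrac12,-4q-2)\quad\text{and}\quad (l,-4q-3).
\]
Going around this drawing, we meet the upper port edges in increasing order, and then the lower port edges in decreasing order.

\begin{lemma}\label{l-structure}
The multigraph $R$ has maximum degree at most $147$ and no $K_\kappa$-minor, where $\kappa$ does not depend on $\varphi$.
\end{lemma}

\begin{proof}
The largest degree is $72+73+2$, attained by vertices $u_{6,j}$. For the second claim we may ignore parallel edges. Let $R_0$ consist of the board, the port edges and the ports, and let $R_1$ be the union of the strips. To each port of station $j$ assign the bag that consists of this port, the vertices $u_{i,j}$ and $u_{i,j+1}$ of its strip, and all terminals. In the order in which the ports occur around the board, these bags form a path decomposition of $R_1$. Now apply Lemma~\ref{l-vortex} with $w=25$. \qed
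\end{proof}

\begin{lemma}\label{l-complete}
If $\varphi$ is satisfiable, then $R$ has a solution.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Orient all bundles forward and give bundle $i$ to commodity $i$. Give the port of a station of colour $c\leq 4$ to commodity $c$. In both strips, give the four ports of station $5h$ to commodities $5,5,6,5$ if $\xi_h$ is true, and to $5,6,5,5$ if $\xi_h$ is false. If $l$ is the index of a true literal, then ports $l$ and $l+1$ both belong to commodity $5$.

For each clause $C_q$, let $l_q$ be the index of one of its true literals. Let port $l$ belong to station $j$ and commodity $i$. We define \emph{thread} $l$ as the following path between the two vertices $u_{i,j}$. It passes through the two ports numbered $l$ and through the $l$th edge of every row. Between $p_{q,l}$ and $p'_{q,l}$, it uses $v_{q,l}$ and $v'_{q,l}$ if $l\leq l_q$, and it uses $v_{q,l-1}$ and $v'_{q,l-1}$ otherwise. Within the board, only threads $l_q$ and $l_q+1$ meet, and we let them use different edges between $v_{q,l_q}$ and $v'_{q,l_q}$. We give thread $l$ to commodity $i$ and orient it away from the strip in which station $j$ is an outlet.

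Different commodities now use disjoint sets of vertices. The edges of commodity $i$ form a unit-capacity flow of value $d_i$ from $s_i$ to $t_i$, so they contain $d_i$ edge-disjoint paths between these terminals. \qed
\end{proof}

\subsection{Full Sections}\label{s-full}

In this section we carry out Step 2. Fix a solution for $R$. Bundle $i$ of a section is \emph{full} if all its edges are used forward by commodity $i$. A section is \emph{full} if all its bundles are full. Since $s_i$ and $t_i$ have degree $d_i$, sections $0$ and $N$ are full.

The \emph{load} of a colour in a section is the number of edges of the section that paths of this colour use forward, minus the number that they use backward. Put
\[
\beta=(12,24,36,48,132)\qquad\text{and}\qquad\alpha=(1,1,1,1,4).
\]
The \emph{excess} of a section is the vector of its five loads minus $\beta$. If the section is full, then coordinate $c$ of its excess is $\alpha_c$ if colour $c$ is wide, and $0$ if it is narrow. Note that a station of colour $c$ has $\alpha_c$ ports.

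With each strip we associate a sequence $x_0,\ldots,x_\lambda$ in $\mathbb{Z}^5$, which we call its \emph{trace}. Let $\ee_c$ be the $c$th unit vector. We let $x_0$ be the excess of section $0$, and
\[
x_l-x_{l-1}=
\begin{cases}
\phantom{-}\ee_c&\text{if a path of colour $c$ enters the strip by port edge $l$,}\\
-\ee_c&\text{if a path of colour $c$ leaves the strip by port edge $l$,}\\
\phantom{-}0&\text{if port edge $l$ is unused.}
\end{cases}
\]
If $l$ is the last port of station $j$, then $x_l$ is the excess of section $j$, by conservation of flow.

The first lemma says that every step of a trace must be undone, either by the same strip or by the other one.

\begin{lemma}\label{l-undo}
Suppose that the trace of a strip makes a step from $y$ to $y'\neq y$. Then this trace also makes a step from $y'$ to $y$, or the trace of the other strip contains $\alpha-y'$.
\end{lemma}

\begin{proof}
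Let $(x_l)$ be the upper trace and $(x'_l)$ the lower trace. Because sections $0$ and $N$ are full, $x_0+x'_0=x_\lambda+x'_\lambda=\alpha$. Hence
\[
x_0,\ x_1,\ \ldots,\ x_\lambda=\alpha-x'_\lambda,\ \alpha-x'_{\lambda-1},\ \ldots,\ \alpha-x'_0
\]
is a closed walk in the grid $\mathbb{Z}^5$, once we omit the steps of length zero. Its steps correspond to the used port edges in their order around the board. A step is $\ee_c$ if a path of colour $c$ leaves the board, and $-\ee_c$ if it enters the board.

Apply Lemma~\ref{l-disc} to the subpaths of the solution inside the board, labelled by their colours. Each cancellation removes from the walk two consecutive steps that traverse one edge of the grid back and forth. As all steps are removed in the end, the walk traverses every edge of the grid equally often in both directions. So the given step is matched by an opposite step along the same edge. The two outcomes of the lemma correspond to that step lying in the same half of the walk or in the other half. \qed
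\end{proof}

The second lemma says that a strip that is nearly full has room for each colour only in its own lane.

\begin{lemma}\label{l-lanes}
Let $l$ be a port of station $j$, and suppose that every coordinate of $x_l$ is at least $-4$. Then the following statements hold:
\begin{itemize}
\item[(i)] in section $j$, paths use only bundles of their own colour;
\item[(ii)] the port edges of station $j$ are used only by paths of colour $j$;
\item[(iii)] if coordinate $c$ of $x_l$ is positive, then $c$ is colour $j$ or is wide in section $j$.
\end{itemize}
\end{lemma}

\begin{proof}
At most three ports of station $j$ come after $l$, so every coordinate of the excess of section $j$ is at least $-7$. Hence colour $c\leq 4$ has load at least $12c-7>0$, and colour $5$ has load at least $125$. No bundle is used by two colours, and no bundle has more than $73$ edges. As there are six bundles, colour $5$ uses exactly two of them and every other colour uses exactly one.

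Any pair of bundles other than $5$ and $6$ has at most $73+49=122$ edges. So colour $5$ uses bundles $5$ and $6$. For $c\leq 4$, we have $12c-7>12(c-1)+1$, so colour $c$ uses a bundle with number at least $c$. Therefore it uses bundle $c$. This proves~(i).

We have also shown that every vertex of station $j$ lies on a path of its own colour. A path that uses a port edge of this station passes through a vertex $u_{i,j}$ of colour $j$. This proves~(ii). By (ii), $x_l$ agrees with the excess of section $j$ outside coordinate $j$. By (i), a narrow colour has excess at most $0$. This proves~(iii). \qed
\end{proof}

\begin{lemma}\label{l-full}
Every section of both strips is full.
\end{lemma}

\begin{proof}
Suppose not. Choose a strip and the first section $j$ in it that is not full. Then $1\leq j<N$. We start with an observation.

\medskip
\noindent
{\it Claim 1. Let station $k$ be an outlet, and suppose that the bundles of colour $k$ in section $k-1$ are full. Then the bundles of colour $k$ in section $k$ are full, and a path of colour $k$ leaves the strip by every port edge of station $k$.}

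\medskip
\noindent
Let $W$ consist of the ports of station $k$ and its vertices of colour $k$. Paths of colour $k$ enter $W$ along $\beta_k+\alpha_k$ edges of section $k-1$. The only other edges with one end in $W$ are $\beta_k$ edges of section $k$ and $\alpha_k$ port edges. So these paths leave $W$ along all of them. Moreover, each $u_{i,k}\in W$ is used by commodity $i$ only. This proves Claim~1.

\medskip
Section $j-1$ is full. If $u_{i,j}$ does not have colour $j$, then it is incident with two bundles of equal size and with no other edges. Hence all bundles of section $j$ are full, except possibly those of colour $j$, and the latter can only be used by their own commodities. By Claim~1, station $j$ is not an outlet. So it is an inlet, and station $k=j+1$ is an outlet.

Let $y$ be the excess of section $j$. Colour $j$ is colour $k+4$. Its excess is $0$ in section $j-1$, changes by at most $4$ at station $j$, and does not reach $\alpha_{k+4}$, because section $j$ is not full. By~\eqref{e-wide} we therefore have
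\[
y_k=\alpha_k,\qquad y_{k+2}=\alpha_{k+2},\qquad y_{k+1}=y_{k+3}=0,\qquad -4\leq y_{k+4}<\alpha_{k+4}.
\]
By Claim~1, the trace makes a step from $y$ to $y-\ee_k$ at the first port of station $k$. Lemma~\ref{l-undo} leaves two cases.

\medskip
\noindent
{\bf Case 1.} The trace of the other strip contains $\alpha-y+\ee_k$.\\
This vector is nonnegative, and its four coordinates $k$, $k+1$, $k+3$ and $k+4$ are positive. However, a nonnegative vector of a trace has at most three positive coordinates. This is clear for the initial vector, and for the others it follows from Lemma~\ref{l-lanes}(iii) and~\eqref{e-wide}. We obtain a contradiction.

\medskip
\noindent
{\bf Case 2.} The trace of the same strip has $x_{l-1}=y-\ee_k$ and $x_l=y$ for some $l$.\\
Let port $l$ belong to station $j'$. Lemma~\ref{l-lanes} applies to $x_l$. By (ii), station $j'$ has colour $k$. By (iii), colour $k+2$ is wide in section $j'$. So station $j'$ is an outlet by~\eqref{e-wide}. Then colour $k$ is narrow in section $j'$, and by (i) its excess there is at most~$0$. On the other hand, coordinate $k$ of $x_l$ is $\alpha_k$, and at most $\alpha_k-1$ ports of station $j'$ come after $l$. So this excess is at least $1$, a contradiction. \qed
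\end{proof}

\subsection{Truth Assignments}\label{s-sound}

It remains to prove the lemma used in Step 3.

\begin{lemma}\label{l-sound}
If $R$ has a solution, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Consider the upper strip. By Lemma~\ref{l-full} and conservation of flow, all port edges of a station are used, in the same direction and by paths of the colour of that station. At station $5h$, three of them are used by commodity $5$ and one by commodity $6$. The latter belongs to the second or third port. So the commodities occur in the order $5,5,6,5$ or $5,6,5,5$. We let $\xi_h$ be true in the first case and false in the second. Consecutive stations have different colours, so we obtain the following.
\begin{equation}\label{e-true}
\parbox{0.85\textwidth}{If edges $l$ and $l+1$ of row $0$ are used by the same commodity, then they are used in the same direction, and $l$ is the index of a true literal.}
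\end{equation}

For each row $q$, define a word $w_q$ by reading its edges in increasing order. We write $g_i$ for an edge that commodity $i$ uses upwards, $g_i^{-1}$ for one that it uses downwards, and nothing for an unused edge. The word $w_0$ has length $\lambda$ and is reduced by~\eqref{e-true}. For $q\geq 1$, apply Lemma~\ref{l-disc} to the part of the board between rows $0$ and $q$, now with the commodities as labels. It shows that $w_0w_q^{-1}$ cancels to the empty word. As $w_q$ has length at most $\lambda$, it equals $w_0$ letter by letter.

Now consider a clause $C_q$. Every edge of row $q-1$ is used. So each of the $\lambda$ vertices $p_{q,l}$ is joined by a used edge to one of the $\lambda-1$ vertices $v_{q,l'}$. Hence, for some $l$, both $p_{q,l}v_{q,l}$ and $p_{q,l+1}v_{q,l}$ are used. Then edges $l$ and $l+1$ of row $q-1$ are used by the same commodity. Since $w_{q-1}=w_0$, we find by~\eqref{e-true} that $l$ is the index of a true literal, and that the two edges are used in the same direction.

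The vertices $p_{q,l}$ and $p_{q,l+1}$ have degree at most three, so each lies on only one path. Consequently, their edges to $v_{q,l}$ both enter $v_{q,l}$ or both leave it. Thus $v_{q,l}$ has two further edges. This means that $l$ is the index of a literal of $C_q$, and so $C_q$ is satisfied. \qed
\end{proof}

Together with Lemmas~\ref{l-structure} and~\ref{l-complete}, this proves Theorem~\ref{t-flows}.

\section{Induced Minors}\label{s-minors}

An induced minor has no prescribed terminals. We enforce them by attaching subdivided cliques, which cannot be modelled inside the instances of Theorem~\ref{t-flows}. Throughout this section, $\kappa$ is the constant of that theorem. We may assume that $\kappa\geq 147$.

\begin{theorem}\label{t-line}
For every $g\geq 2$ there is a line graph $H$ such that {\sc $H$-Induced Minor} is \NP-complete on line graphs of graphs that have bounded degree and girth more than $g$. In particular, it is \NP-complete on claw-free graphs.
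\end{theorem}

\begin{proof}
Take an instance as in Theorem~\ref{t-flows} and subdivide every edge $g$ times. This gives an equivalent instance $R$ with no $K_\kappa$-minor. Recall that its terminals have degree at most $145$. Let $\Theta$ be the graph obtained from the twelve terminals by joining $s_i$ to $t_i$ by $d_i$ internally disjoint paths of length two, for $i=1,\ldots,6$.

Let $M=(g+1)\binom{\kappa}{2}$. For each terminal $z$, choose an \emph{anchor} $A_z$, which is a subdivision of $K_\kappa$ in which every edge is subdivided at least $g$ times. We do this in such a way that the twelve anchors have $M+1,\ldots,M+12$ edges. Let $R^+$ and $\Theta^+$ be obtained from $R$ and $\Theta$ by identifying each terminal $z$ with a vertex of degree $\kappa-1$ in a copy of $A_z$. Put $H=L(\Theta^+)$, and note that $H$ does not depend on $R$. We claim that $R$ has a solution if and only if $H$ is an induced minor of $L(R^+)$.

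First suppose that $R$ has a solution. For every edge $e$ of an anchor, let $X_e=e$. Match each path $s_iwt_i$ of $\Theta$ with its own path $P$ of commodity $i$. Let $X_{wt_i}$ be the last edge of $P$, and let $X_{s_iw}$ be the rest of $P$. The common vertex of these two subgraphs has degree two in $R$, so it lies on no other path. Hence the subgraphs $X_e$ form a model of $H$.

Now suppose that $(X_e)_{e\in E(\Theta^+)}$ is a model of $H$ in $L(R^+)$.

\medskip
\noindent
{\it Claim 1. For every terminal $z$ there is a terminal $\pi(z)$ such that every $X_e$ with $e\in E(A_z)$ contains an edge of $A_{\pi(z)}$.}

\medskip
\noindent
Consider a terminal $z'$, and let $E_0$ be the set of edges $e\in E(A_z)$ with $z'\in V(X_e)$. Any two edges of $E_0$ share an end. As $A_z$ is triangle-free, all edges of $E_0$ are incident with one vertex $v$. As $A_z$ is $2$-connected, its edges outside $E_0$ form a connected subgraph. The union of their branch sets is therefore connected and avoids $z'$. So it either lies in $A_{z'}-z'$ or is disjoint from $A_{z'}$.

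Suppose that the first alternative holds for some $z'$. Every edge $e\in E_0$ shares its end other than $v$ with an edge of $A_z$ outside $E_0$. So $X_e$ meets $A_{z'}-z'$ and contains an edge of $A_{z'}$. Hence we may take $\pi(z)=z'$.

Otherwise the second alternative holds for every $z'$. Then each $X_e$ with $e\in E(A_z)$ that meets an anchor $A_{z'}$ contains $z'$. Thus the subgraphs $X_e\cap R$ are nonempty and connected, and two of them meet if and only if the corresponding branch sets meet. For $v\in V(K_\kappa)$, let $U_v$ be their union over the edges of $A_z$ at $v$. For $vw\in E(K_\kappa)$, let $U_{vw}$ be their union over all but the first and last edge of the path that replaces $vw$. By Lemma~\ref{l-clique}, $R$ has a $K_\kappa$-minor. This contradiction proves Claim~1.

\medskip
The branch sets are edge-disjoint, so $|E(A_{\pi(z)})|\geq|E(A_z)|$. Any two anchors together have more edges than any single anchor, so $\pi$ is injective. Since the anchors have different sizes, $\pi$ is the identity. It follows that each $X_e$ with $e\in E(A_z)$ contains exactly one edge of $A_z$, and that no other branch set contains an edge of $A_z$.

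If such an $X_e$ has a second edge, then it contains one of the at most $145$ edges of $R$ at $z$. The anchor has $\kappa-1>145$ edges at $z$. So for one of them, say $f$, the branch set $X_f$ is a single edge of $A_z$. Let $e$ be an edge of $\Theta$ at $z$. Then $X_e$ meets $X_f$ and is a subgraph of $R$, so it contains $z$.

Hence, for every path $s_iwt_i$ of $\Theta$, the connected subgraph $X_{s_iw}\cup X_{wt_i}$ of $R$ contains a path from $s_i$ to $t_i$. These paths are edge-disjoint, and paths for different $i$ are vertex-disjoint. So they form a solution. \qed
\end{proof}

To classify all classes of $F$-free graphs, we need a similar result for triangle-free graphs.

\begin{lemma}\label{l-triangle}
There is a graph $H$ such that {\sc $H$-Induced Minor} is \NP-complete on triangle-free graphs.
\end{lemma}

\begin{proof}
Let $R$ be an instance as in Theorem~\ref{t-flows}. Let $K$ be the disjoint union of six cliques of sizes $d_1,\ldots,d_6$. Define a bipartite graph $G_0$ as follows. It has a vertex $e$ for every edge $e$ of $R$, and a \emph{copy} $v^x$ of $v$ for all $v\in V(R)$ and $x\in V(K)$. The vertex $e$ is adjacent to all copies of the two ends of $e$.

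Let $X\subseteq V(G_0)$ be connected with $|X|\geq 2$. The \emph{shadow} of $X$ is the subgraph of $R$ formed by the vertices with a copy in $X$ and the edges in $X$ between them. It is nonempty and connected. Disjoint sets have edge-disjoint shadows. Anticomplete sets have vertex-disjoint shadows, because a copy of $v$ in $X$ has a neighbour in $X$, and this neighbour is adjacent to all copies of $v$.

Let $A$ be a subdivision of $K_\kappa$ in which every edge is subdivided at least five times. Then $A$ is not an induced minor of $G_0$. Indeed, given a model, let $U_v$ be the shadow of the union of the branch sets of all vertices at distance at most two from $v\in V(K_\kappa)$ in $A$. Define $U_{vw}$ in the same way from the inner vertices of the path that replaces $vw$. These subgraphs satisfy Lemma~\ref{l-clique}, which is impossible.

For a vertex $x$ in the $i$th clique of $K$, call $s_i^x$ and $t_i^x$ the \emph{roots} of $x$. For each of the $1024$ roots $z$, choose a subdivision $A_z$ as above. We do this in such a way that these graphs have $M+1,\ldots,M+1024$ vertices, where $M=\kappa+5\binom{\kappa}{2}>1024$. Fix one vertex in each $A_z$. We obtain $G$ from $G_0$ by identifying this vertex with $z$, and $H$ from $K$ by identifying it with the vertex of which $z$ is a root. The graph $G$ is triangle-free.

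Suppose that $R$ has a solution. Match each vertex $x$ of the $i$th clique with its own path $P$ of commodity $i$. Let $X_x$ consist of the edges of $P$ and the copies $v^x$ of its vertices. Together with singletons for the other vertices of $H$, these sets form a model of $H$ in $G$.

Conversely, take a model of $H$ in $G$. Fix a root $z$, and consider the branch sets of the vertices of $A_z$. For each root $z'$, at most one of them contains $z'$. As $A_z$ is $2$-connected, the others either all lie in $A_{z'}$ or all avoid $A_{z'}$. If they avoid $A_{z'}$ for every $z'$, then intersecting the branch sets with $V(G_0)$ gives a model of $A_z$ in $G_0$, a contradiction. Hence all branch sets of $A_z$ meet one graph $A_{\pi(z)}$.

Two of the graphs $A_z$ share at most one vertex in $H$. So, counting vertices as we counted edges in the proof of Theorem~\ref{t-line}, we find that $\pi$ is the identity. For $x\in V(K)$, the branch set $X_x$ therefore contains a path of $G_0$ between the two roots of $x$. The shadows of these paths contain a solution for $R$. \qed
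\end{proof}

\begin{theorem}\label{t-dichotomy}
Let $F$ be a graph. If $F$ is a linear forest, then {\sc $H$-Induced Minor} is polynomial-time solvable on $F$-free graphs for every graph $H$. Otherwise, there is a graph $H$ for which it is \NP-complete on $F$-free graphs.
\end{theorem}

\begin{proof}
A linear forest is an induced subgraph of a path, so the first statement is Lemma~\ref{l-paths}. If $F$ is not a linear forest, then it contains an induced claw or an induced cycle. If it contains a triangle, apply Lemma~\ref{l-triangle}. In the other cases, apply Theorem~\ref{t-line} with $g=|V(F)|$. \qed
\end{proof}

\section{Conclusions}\label{s-con}

We showed that a fixed number of paths is hard to find once edge-disjointness and vertex-disjointness are mixed, and that this makes induced minor testing hard on claw-free graphs. For line graphs we can determine the running time up to a logarithmic factor in the exponent.

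\begin{proposition}\label{p-eth}
For every graph $H$, {\sc $H$-Induced Minor} can be solved in time $2^{O(\sqrt n\log n)}$ on $n$-vertex line graphs. For some $H$, it cannot be solved in time $2^{o(\sqrt n)}$ on these graphs, unless the Exponential Time Hypothesis fails.
\end{proposition}

\begin{proof}
Our reductions turn a formula of size $s$ into a line graph on $O(s^2)$ vertices. The hypothesis excludes $2^{o(s)}$ time for {\sc $3$-Satisfiability}, where $s$ counts variables and clauses~\cite{IPZ01}. This gives the lower bound.

For the upper bound, compute a graph $R$ on at most $2n$ vertices whose line graph is the input graph~\cite{Ro73}. Let $H'$ be a subcubic graph obtained from $H$ by replacing each vertex $x$ by a sufficiently long path $Q_x$, and each edge $xy$ by a path of length two between $Q_x$ and $Q_y$. If $H'$ is a minor of $R$, then $R$ contains a subdivision of $H'$. Splitting each connecting path at an inner vertex then gives a model of $H$ in $L(R)$. If $H'$ is not a minor of $R$, then $R$ has treewidth at most $c\sqrt n$, where $c$ depends only on $H$~\cite{AST90}.

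In $2^{O(\sqrt n)}$ time we either find that the treewidth of $R$ exceeds $c\sqrt n$ and answer {\tt Yes}, or obtain a tree decomposition of width $O(\sqrt n)$~\cite{RS95}. In the latter case we assign the edges of $R$ to branch sets by standard dynamic programming. For each $x\in V(H)$, a state records which vertices of the bag lie in $X_x$ and how they are connected so far. It also records which branch sets have been started or completed, and which pairs have met. There are $2^{O(\sqrt n\log n)}$ states per bag. \qed
\end{proof}

We do not know whether the upper bound extends to all claw-free graphs.

We made no attempt to minimize the constants in Theorem~\ref{t-flows}. Is {\sc $(d_1,d_2)$-Disjoint Flows} polynomial-time solvable for all fixed $d_1$ and $d_2$? What is the complexity for a fixed number of commodities that all have demand two? Our proof uses five colours in Lemma~\ref{l-full} and demands of different sizes in Lemma~\ref{l-lanes}, so it answers neither question.

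Finally, the graph $H$ of Theorem~\ref{t-line} contains large cliques. It would be interesting to know whether {\sc $H$-Induced Minor} is polynomial-time solvable on claw-free graphs for every triangle-free graph $H$.

\end{document}
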